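\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{result}{Theorem}
\renewcommand{\theresult}{\Alph{result}}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\let\ge=\geqslant
\let\le=\leqslant
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\BF}{\mathfrak{BF}}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\di}{\mathrm d}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Step}[1]{\medskip\noindent{\sc #1.}}

\begin{document}
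\title[Classification of measure-valued branching processes]{Evolution families of Bernstein maps and the classification of measure-valued branching processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Laplace exponents of a measure-valued branching process form a reverse evolution family of infinite-dimensional Bernstein functions. We classify all such families over a compact metric space of types, assuming nothing but continuity. In particular, no moments and no differentiability in time are required, and explosion is allowed. The families are in one-to-one correspondence with triples consisting of a positive continuous weight, a Feller motion, and a non-local branching mechanism of L\'evy\,--\,Khintchine form which is dominated by the jumps of the motion. Thus every Feller branching process becomes a Dawson\,--\,Watanabe superprocess after multiplication by a deterministic weight, and we determine exactly which mechanisms occur. For one-parameter semigroups we obtain a one-to-one correspondence with time-independent data. This describes all the semigroups introduced by S.~Watanabe in 1968.
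\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A branching process models a population whose parts evolve independently of each other. Suppose that the population is a finite measure on a space~$E$ of types. Then the independence is expressed by the formula
\begin{equation}\label{EQ_Laplace}
\int e^{-\nu(f)}\,Q_{s,t}(\mu,\di\nu)=e^{-\mu(V_{s,t}f)}
\end{equation}
for the transition probabilities, where $\nu(f):=\int f\,\di\nu$. The Chapman\,--\,Kolmogorov equation turns into $V_{s,u}=V_{s,t}\circ V_{t,u}$. To describe all branching processes therefore means to find all reverse evolution families in a certain semigroup of non-linear maps.

If $E$ is a single point, these maps are Bernstein functions. The generators of their one-parameter semigroups, known as branching mechanisms, were found by Silverstein~\cite{Sil68}. Gumenyuk, Hasebe and P\'erez~\cite{GHP1,GHP2} treated the inhomogeneous case by means of Loewner Theory. They proved that the absolutely continuous families are exactly the solutions of Loewner\,--\,Kufarev equations driven by time-dependent branching mechanisms, and they gave sufficient conditions for absolute continuity. A construction based on an integral equation is due to Fang and Li~\cite{FL}. Homogeneous processes with finitely many types are also completely understood, see \cite{W69,RS,DFS,KST}.

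The general setting, with $E$ a compact metric space, was introduced by Watanabe~\cite{W68}, see also~\cite{Sil69}. He identified homogeneous Feller branching processes with a class of non-linear semigroups, which he called $\Psi$-semigroups, and constructed examples from a Markov process on~$E$ and a branching mechanism. These examples developed into the theory of superprocesses~\cite{Dy91,Dy94,Li}. The exponents $u_s=V_{s,t}f$ of a superprocess solve
\begin{equation}\label{EQ_main}
u_s(x)+\EE_{s,x}\int_s^t\psi(r,\xi_r;u_r)\,\di K_r=\EE_{s,x}f(\xi_t),\qquad 0\le s\le t,\ x\in E,
\end{equation}
where $\xi$ is a Markov process, $K$ is an additive functional of~$\xi$, and $\psi$ is a branching mechanism. Two basic questions arise. Is every branching process of this form? And which mechanisms can occur?

The principal result on the first question is the structure theorem of Dynkin, Kuznetsov and Skorokhod~\cite{DKS}, see also~\cite{Dy94}, which requires finite second moments together with regularity hypotheses. Related characterizations can be found in~\cite{EKR,Leduc}. A moment assumption is a substantial restriction: finite variance already excludes stable branching, and without a finite mean the usual candidate for the law of~$\xi$, the first moment semigroup, does not exist. As for the second question, Dawson, Gorostiza and Li~\cite[Sect.\,3]{DGL} pointed out that the existence of the general non-local processes discussed in~\cite{DKS} had not been established.

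In this paper we answer both questions for all branching processes over a compact metric space whose transition probabilities are continuous. This is Watanabe's hypothesis, and for a single type it is the one adopted in~\cite{GHP2}. To our knowledge, no classification in this generality was previously available, even for homogeneous processes. Our results do not contain those of~\cite{DKS}, where the Feller property is not assumed and the type space is more general.

\subsection{Organization of the paper and summary of main results}
Section~\ref{S_prelim} contains background on Bernstein functionals and on L\'evy systems, together with some elementary lemmas. The main results are stated and proved in Section~\ref{S_results}.

Theorem~\ref{TH_main}, stated in Section~\ref{SS_statement}, gives a bijection between continuous reverse evolution families over $[0,T]$ and triples $(h,\xi,\psi)$. Here $h$ is a positive weight and $\xi$ is an arbitrary Feller process with killing. The mechanism $\psi$ has a L\'evy\,--\,Khintchine form whose quadratic part is necessarily local. Apart from a normalization and a continuity condition, there is a single constraint: the displaced offspring must be dominated by the jump kernel of~$\xi$. Section~\ref{SS_existence} shows that this constraint is sufficient. Section~\ref{SS_structure} shows that it is necessary and that every family is obtained in this way. In Section~\ref{SS_semigroups} we prove Theorem~\ref{TH_homog}, which classifies one-parameter semigroups by time-independent triples.

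The idea of the proof is to linearize at an interior fixed point, and not at the boundary point $f=0$, where the derivatives are moments. A fixed point can always be created by rescaling, as is done for $E$ a point in \cite[Sect.\,3.4]{GHP1}; for weighted superprocesses see \cite{EP,Schied}. The derivative at the fixed point is a sub-Markov kernel, and Proposition~\ref{PR_rigidity} shows that its loss of mass controls the entire non-linear part of the map. This replaces the rigidity estimate at the origin in \cite[Sect.\,3.4]{GHP1}, which needs a second moment. The killing of the linearized process then supplies the clock~$K$, in the spirit of Goodman's intrinsic time for finite Markov chains~\cite{Goodman}. In probabilistic terms, $\xi$ is a backbone particle in the sense of \cite{EOC,EP,BKM}, stopped when it first branches, and \eqref{EQ_main} is the first-branching equation of~\cite{INW}. The proofs do not rely on this interpretation.

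\section{Preliminaries}\label{S_prelim}
\subsection{Bernstein functionals and Bernstein maps}
Throughout, $E$ is a compact metric space, $C:=C(E,\R)$ carries the supremum norm, and $C_+$ is the set of \emph{strictly} positive functions in~$C$. Let $M$ be the space of finite Borel measures on~$E$ with the weak topology. We put $|\nu|:=\nu(E)$, $M^\circ:=M\setminus\{0\}$ and $M_1:=\{\nu:|\nu|=1\}$. By $\overline M=M\cup\{\infty\}$ we denote the one-point compactification, with $e^{-\infty(f)}:=0$. We also use the compact space
$$Z:=[0,\infty]\times M_1.$$
Its points $z=(\rho,p)$ with $0<\rho<\infty$ are identified with the measures $\rho p\in M^\circ$. The letter $I$ always denotes an interval $[\alpha,\beta]$ with $0<\alpha\le1\le\beta<\infty$.

\begin{definition}
A \textsl{Bernstein functional} is a map $v\colon C_+\to[0,\infty)$ of the form
\begin{equation}\label{EQ_BF}
v(f)=a+\ell(f)+\int_{M^\circ}\big(1-e^{-\nu(f)}\big)L(\di\nu),
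\end{equation}
where $a\ge0$, $\ell\in M$, and $L$ is a Borel measure with $\int\min\{1,|\nu|\}L(\di\nu)<\infty$. A \textsl{Bernstein map} is a map $V\colon C_+\to C_+$ such that $f\mapsto Vf(x)$ is a Bernstein functional for every $x\in E$. The set of Bernstein maps is denoted by $\BF(E)$.
\end{definition}
Formula~\eqref{EQ_BF} extends $v$ to bounded non-negative Borel functions. The extension is increasing and concave, and hence
\begin{equation}\label{EQ_interval}
\alpha v(1)\le v(f)\le\beta v(1)\quad\text{whenever $f$ takes values in $I=[\alpha,\beta]$.}
\end{equation}
The following facts are classical, see \cite{W68} and \cite[Chapter~1]{Li}.

\begin{result}\label{TH_BF}
\begin{itemize}
\item[(A)] A function $v\colon C_+\to[0,\infty)$ is a Bernstein functional if and only if $e^{-v}$ is the Laplace functional of an infinitely divisible probability measure on~$\overline M$.
\item[(B)] Bernstein functionals form a convex cone, which is closed under finite pointwise limits and under convergent integrals with respect to a parameter.
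\item[(C)] If $v$ and $v_x$, $x\in E$, are Bernstein functionals and $x\mapsto v_x(f)$ is bounded and Borel for each $f\in C_+$, then $f\mapsto v(v_\cdot(f))$ is a Bernstein functional. In particular, $\BF(E)$ is a semigroup under composition.
\end{itemize}
\end{result}

\begin{lemma}\label{LM_log}
Let $V\in\BF(E)$ and $S\varphi:=\log V(e^\varphi)$, $\varphi\in C$. Then $S\colon C\to C$ is non-expansive and Fr\'echet differentiable, with
$$\|DS(\varphi)\|\le1,\qquad \|DS(\varphi)-DS(\varphi')\|\le4\|\varphi-\varphi'\|.$$
If $V$ depends on a parameter so that $Vf\in C$ is continuous in the parameter for each~$f$, then $S\varphi$ and $DS(\varphi)g$ are jointly continuous in $\varphi$, $g$ and the parameter.
\end{lemma}
\begin{proof}
Fix $x$ and put $v(f):=Vf(x)$. The inequalities $te^{-t}\le1-e^{-t}$ and $t^2e^{-t}\le2(1-e^{-t})$ give
$$|Dv(f)(fg)|\le\|g\|\,v(f),\qquad |D^2v(f)(fg,fg')|\le2\|g\|\,\|g'\|\,v(f).$$
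Hence the first and second derivatives of $\varphi\mapsto S\varphi(x)$ have norms at most $1$ and~$4$. In particular, $(S(\varphi+\varepsilon g)-S\varphi)/\varepsilon$ differs from $DS(\varphi)g$ by at most $2\varepsilon\|g\|^2$ at every point of~$E$. All the assertions follow.
\end{proof}

\subsection{Reverse evolution families and branching processes}
Fix $T\in(0,\infty)$ and let $\Delta:=\{(s,t):0\le s\le t\le T\}$. We use the terminology of~\cite{GHP1}.

\begin{definition}
A family $(V_{s,t})_{(s,t)\in\Delta}\subset\BF(E)$ is a \textsl{topological reverse evolution family} if
\begin{itemize}
\item[REF1:] $V_{s,s}=\id$;
\item[REF2:] $V_{s,u}=V_{s,t}\circ V_{t,u}$ for $s\le t\le u$;
\item[REF3:] for each $f\in C_+$, the map $\Delta\ni(s,t)\mapsto V_{s,t}f\in C$ is continuous.
\end{itemize}
A family $(V_t)_{t\ge0}$ is a \textsl{one-parameter semigroup} in $\BF(E)$ if $V_{s,t}:=V_{t-s}$ is such a family for every~$T$.
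\end{definition}

By a \textsl{Feller branching process} we mean a Markov process on~$\overline M$, with $\infty$ as a trap, whose transition probabilities $Q_{s,t}(\mu,\cdot)$ are weakly continuous in $(s,t,\mu)\in\Delta\times M$ and satisfy $Q_{s,s}(\mu,\cdot)=\delta_\mu$ and $Q_{s,t}(\mu+\mu',\cdot)=Q_{s,t}(\mu,\cdot)*Q_{s,t}(\mu',\cdot)$.

\begin{remark}\label{RM_processes}
Formula~\eqref{EQ_Laplace} is a bijection between the transition functions of Feller branching processes and topological reverse evolution families; compare \cite{W68,GHP2}. Indeed, the left-hand side of~\eqref{EQ_Laplace} is continuous in $(s,t,\mu)$ and multiplicative in~$\mu$. At $\mu=0$ it equals $0$ or~$1$, hence $1$ by continuity in $(s,t)$. It therefore never vanishes and has the form $e^{-\mu(V_{s,t}f)}$ with $V_{s,t}f(x)$ jointly continuous. By Theorem~\ref{TH_BF}(A), $f\mapsto V_{s,t}f(x)$ is a Bernstein functional. For small $t-s$ we have $V_{s,t}1>0$, and so $V_{s,t}C_+\subset C_+$. The Chapman\,--\,Kolmogorov equation extends this inclusion to all $(s,t)$ and gives REF2. The converse follows from Theorem~\ref{TH_BF}, since the functions $\nu\mapsto e^{-\nu(f)}$ and the constants span a dense subspace of $C(\overline M)$.
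\end{remark}

\subsection{Feller motions and L\'evy systems}\label{SS_motions}
A \textsl{motion} is a family of sub-Markov kernels $(P_{s,t})_{(s,t)\in\Delta}$ on~$E$ such that $P_{s,s}=\id$, $P_{s,u}=P_{s,t}P_{t,u}$, and $(s,t)\mapsto P_{s,t}f$ is a continuous map into~$C$ for every $f\in C$. Adjoin to $E$ an isolated trap~$\partial$. The space-time process, stopped at time~$T$, is a Feller process. Hence the motion is realized by a Hunt process $(\xi_r,\mathbb P_{s,x})$, whose lifetime we denote by~$\zeta$. Note that $\xi_{\zeta-}\in E$. Functions on~$E$ are extended by zero at~$\partial$.

\begin{result}[L\'evy system, see \cite{BJ} and {\cite[\S73]{Sharpe}}]\label{TH_Levy}
There exist a continuous additive functional $K$ of~$\xi$ and a Borel kernel $N(r,y;\di y')$ from $[0,T]\times E$ to $E\cup\{\partial\}$, with $N(r,y;\{y\})=0$, such that for every Borel $F\ge0$,
$$\EE_{s,x}\sum_{s<r\le t,\ \xi_{r-}\ne\xi_r}F(r,\xi_{r-},\xi_r)=\EE_{s,x}\int_s^t\!\!\int F(r,\xi_r,y')\,N(r,\xi_r;\di y')\,\di K_r.$$
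If the motion is homogeneous, then $K$ can be taken homogeneous and $N$ independent of~$r$.
\end{result}

For each motion we fix one such pair $(K,N)$, and we write
$$\K_{s,t}[G](x):=\EE_{s,x}\int_s^tG(r,\xi_r)\,\di K_r,\qquad \kappa(r,y):=N(r,y;\{\partial\}),\qquad d_{s,t}:=1-P_{s,t}1.$$
The Markov property and Theorem~\ref{TH_Levy} give
\begin{equation}\label{EQ_K}
\K_{s,u}=\K_{s,t}+P_{s,t}\K_{t,u},\qquad \K_{s,t}[\kappa G](x)=\EE_{s,x}\big[G(\zeta,\xi_{\zeta-});\,\zeta\le t\big].
\end{equation}
In particular, $\K_{s,t}[\kappa]=d_{s,t}$, and $\K_{s,t}[\kappa G](x)$ is Borel in $(s,t,x)$ for bounded Borel~$G$. We say that a property holds \textsl{a.e.} if it holds outside a Borel set $A\subset[0,T]\times E$ with $\K_{s,T}[\ind_A]\equiv0$ for all~$s$.

Below, sums over $k$ refer to a partition $s=t_0<\dots<t_n=t$, and their limits are taken as the mesh tends to zero. For a function $w$ on $[0,t]\times E$ we put $\|w\|_\lambda:=\sup_re^{-\lambda(t-r)}\|w_r\|$.

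\begin{lemma}\label{LM_sums}
\begin{itemize}
\item[(a)] If $|G|\le\mathrm{const}\cdot\kappa$ and $\varphi\in C$, then $\sum_kP_{s,t_k}\big(\varphi\,\K_{t_k,t_{k+1}}[G]\big)\to\K_{s,t}[\varphi G]$ pointwise.
\item[(b)] If $\varphi,g\in C$ are non-negative and have disjoint supports, then, pointwise, $\sum_kP_{s,t_k}\big(\varphi\,P_{t_k,t_{k+1}}g\big)\to\K_{s,t}[\varphi\,Ng]<\infty$.
\item[(c)] Let $O\subset E$ be open. Suppose that $\K_{s,t}[\varphi G]$ converges absolutely and is non-negative for all $s\le t$ and all continuous $\varphi\ge0$ with compact support in~$O$. Then $G\ge0$ a.e.\ on $[0,T]\times O$. In particular, if $|G|\le\mathrm{const}\cdot\kappa$ and $\K_{s,t}[G]\ge0$ for all $s\le t$, then $G\ge0$ a.e.
\item[(d)] Let $c_0>0$. For all sufficiently large $\lambda$, depending only on $c_0$ and the motion, the bound $|G(r,y)|\le c_0\,\kappa(r,y)\|w_r\|$ implies $\|\K_{\cdot,t}[G]\|_\lambda\le\frac12\|w\|_\lambda$.
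\end{itemize}
\end{lemma}
\begin{proof}
(a) The sum equals $\EE_{s,x}\int_s^t\varphi(\xi_{[r]})G(r,\xi_r)\,\di K_r$, where $[r]$ is the last partition point before~$r$. We have $\xi_{[r]}\to\xi_{r-}$, and $\xi_{r-}=\xi_r$ for all but countably many~$r$. Since $K$ is continuous, dominated convergence applies.

(b) The sum equals $\EE_{s,x}\sum_k\varphi(\xi_{t_k})g(\xi_{t_{k+1}})$. The function $\varphi(y)g(y')$ is continuous and vanishes near the diagonal, so the random sum converges to $\sum_r\varphi(\xi_{r-})g(\xi_r)$. It is bounded by $\|\varphi\|\|g\|$ times the number of passages of $\xi$ from $\supp\varphi$ to $\supp g$. By Theorem~\ref{TH_Levy}, it remains to show that this number is integrable. Take $g_0\in C$ equal to $0$ on $\supp\varphi$ and to $1$ on $\supp g$. Split $[s,t]$ into finitely many intervals $[a,b]$ on which $\|P_{r,b}g_0-g_0\|<1/3$. A passage within $[a,b]$ is an upcrossing of $[1/3,2/3]$ by the bounded martingale $P_{r,b}g_0(\xi_r)$, and Doob's upcrossing inequality applies.

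(c) Fix $(s,x)$. By~\eqref{EQ_K}, $\K_{s,T}[\ind_{(a,b]}\varphi G](x)=P_{s,a}\K_{a,b}[\varphi G](x)\ge0$ for $s\le a\le b$. Thus the signed Radon measure on $[s,T]\times O$ with density $G$ with respect to $\K_{s,T}(x)$ is non-negative. The last assertion follows from this and~(a).

(d) By~\eqref{EQ_K}, for every $\eta>0$,
$$e^{-\lambda(t-s)}|\K_{s,t}[G]|\le c_0\|w\|_\lambda\,\EE_{s,\cdot}\big[e^{-\lambda(\zeta-s)};\zeta\le t\big]\le c_0\|w\|_\lambda\Big(\sup_{b-a\le\eta}\|d_{a,b}\|+e^{-\lambda\eta}\Big).$$
Choose first $\eta$ small and then $\lambda$ large.
\end{proof}

Since $\K_{s,T}[\kappa]\le1$, and by~(b) applied to countably many pairs $(\varphi,g)$, the measure $N(r,y;\cdot)$ is finite outside every neighbourhood of~$y$ for a.e.\ $(r,y)$. Setting $N:=0$ on the exceptional set, we assume that this holds everywhere.

The next lemma is a form of Motoo's theorem on densities of additive functionals.

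\begin{lemma}\label{LM_density}
Let $\Delta\ni(s,t)\mapsto\Gamma_{s,t}\in C$ be continuous, with $\Gamma_{s,u}=\Gamma_{s,t}+P_{s,t}\Gamma_{t,u}$ and $|\Gamma_{s,t}|\le\mathrm{const}\cdot d_{s,t}$. Then $\Gamma_{s,t}=\K_{s,t}[\kappa G]$ for a bounded Borel function~$G$. In the homogeneous case $G$ can be taken independent of~$r$.
\end{lemma}
\begin{proof}
Adding a multiple of $d_{s,t}$ and rescaling, we may assume that $0\le\Gamma_{s,t}\le d_{s,t}$. Extend $P_{s,t}$ to $E\sqcup\{\partial_0,\partial_1\}$, with both new points as traps, by sending the mass $\Gamma_{s,t}(x)$ from $x$ to $\partial_1$ and the mass $d_{s,t}(x)-\Gamma_{s,t}(x)$ to~$\partial_0$. This is again a motion, and identifying $\partial_0$ with $\partial_1$ gives back~$\xi$. Let $\widehat N$ be its L\'evy kernel. Put $G:=\widehat N(\{\partial_1\})/\widehat N(\{\partial_0,\partial_1\})$ where the denominator is positive and finite, and $G:=0$ elsewhere. Applying Theorem~\ref{TH_Levy} to the jumps into $\partial_1$, and then to the jumps into $\{\partial_0,\partial_1\}$ weighted by~$G$, we get $\Gamma_{s,t}(x)=\EE_{s,x}[G(\zeta,\xi_{\zeta-});\zeta\le t]$. Now use~\eqref{EQ_K}.
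\end{proof}

\section{Results}\label{S_results}
\subsection{Classification of reverse evolution families}\label{SS_statement}
Put
$$\theta(\rho):=1-(1+\rho)e^{-\rho},$$
a function comparable to $\min\{\rho^2,1\}$.

\begin{definition}\label{DF_mech}
A \textsl{branching mechanism} for a given motion is a function
\begin{equation}\label{EQ_psi}
\psi(r,y;f)=-q-2cf(y)+cf(y)^2+\int_{M^\circ}\Big(e^{-\nu(f)}-1+\nu(f)e^{-|\nu|}\Big)\pi(\di\nu),
\end{equation}
where $q=q(r,y)\ge0$ and $c=c(r,y)\ge0$ are Borel functions and $\pi=\pi(r,y;\cdot)$ is a Borel kernel, such that
\begin{itemize}
\item[BM1:] $q+c+\int\theta(|\nu|)\,\pi(\di\nu)=\kappa(r,y)$;
\item[BM2:] $\int\nu(A)e^{-|\nu|}\,\pi(\di\nu)\le N(r,y;A)$ for every Borel set $A\subset E\setminus\{y\}$;
\item[BM3:] for each $f\in C_+$, the function $\K_{s,t}[\psi(\cdot,\cdot\,;f)](x)$ is continuous in $(s,t,x)$.
\end{itemize}
Two mechanisms are identified if their triples $(q,c,\pi)$ agree a.e.
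\end{definition}
Condition BM1 is a normalization, which says that $u\equiv1$ solves~\eqref{EQ_main} for $f=1$. Condition BM2 is the domination mentioned in the Introduction. By a \textsl{solution} of~\eqref{EQ_main} we mean a Borel function $u$ on $[0,t]\times E$ which satisfies the equation and is bounded and bounded away from zero. By a \textsl{weight} we mean a positive continuous function $h_t(x)$ on $[0,T]\times E$ with $h_T\equiv1$.

\begin{theorem}\label{TH_main}
Let $E$ be a compact metric space.
\begin{itemize}
\item[(A)] Let $(P_{s,t})$ be a motion and $\psi$ a branching mechanism for it. For each $t\in[0,T]$ and $f\in C_+$, equation~\eqref{EQ_main} has a unique solution $u_s=:U_{s,t}f$. For every weight~$h$, the maps
\begin{equation}\label{EQ_V}
V_{s,t}f:=h_s\,U_{s,t}(f/h_t)
\end{equation}
form a topological reverse evolution family in $\BF(E)$.
\item[(B)] Every topological reverse evolution family in $\BF(E)$ is obtained in this way from exactly one triple $(h,P,\psi)$. The weight and the motion are given by
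$$h_t=V_{t,T}1,\qquad P_{s,t}g=h_s^{-1}\,DV_{s,t}(h_t)(h_tg).$$
\end{itemize}
\end{theorem}

In view of Remark~\ref{RM_processes}, this has the following probabilistic meaning.
\begin{corollary}
For every Feller branching process $(X_t)_{t\in[0,T]}$ over $E$ there is a weight $h$ such that $h_t(x)X_t(\di x)$ is a $(\xi,K,\psi)$-superprocess, with $\psi$ as in Definition~\ref{DF_mech}. Conversely, the $(\xi,K,\psi)$-superprocess exists for every motion and every branching mechanism for it.
\end{corollary}

\begin{remark}
The weight cannot be dispensed with, as is seen from $V_{s,t}f=e^{b(t)-b(s)}f$ with $b$ continuous and of unbounded variation. If $\xi$ has continuous paths before~$\zeta$, then BM2 forces $\pi(r,y;\cdot)$ to be carried by the multiples of $\delta_y$ for a.e.\ $(r,y)$. In this case $\psi(r,y;f)$ is a function of $f(y)$ of Silverstein's form.
\end{remark}

\begin{example}
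Let $E$ be a circle, $K$ the local time of Brownian motion at a point, and $\xi$ this Brownian motion killed at rate $\di K$. Take $c=\kappa=1$, $q=0$ and $\pi=0$. This is a process with a point catalyst, as in~\cite{DF}. The measure $\di K$ is almost surely singular with respect to any given deterministic measure on $[0,T]$. Thus the clock in Theorem~\ref{TH_main} is in general random, in contrast with the case of a single type.
\end{example}

\begin{example}
Let $\xi$ be a symmetric stable process of index in $[1,2)$ on a circle, killed at a constant rate~$\kappa$, and let $K_r=r$. Let $q=c=0$, and let $\pi(y;\cdot)$ be the image of $N(y;\cdot)|_E$ under the map $y'\mapsto\mathrm{dist}(y,y')\,\delta_{y'}$. Then BM2 and BM3 hold, and BM1 determines a finite value of~$\kappa$. Here $\int\min\{1,\nu(E\setminus\{y\})\}\,\pi(y;\di\nu)=\infty$. So the displaced offspring need compensation, which is not allowed for in the mechanisms of \cite{DGL}.
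\end{example}

\begin{remark}
Suppose that a family of Laplace exponents over an arbitrary measurable type space is given. Assume that it preserves the set of functions with positive infimum in some separable closed unital algebra of bounded measurable functions, and satisfies REF3 there. By Theorem~\ref{TH_BF}(B), it induces a family in $\BF(E)$, where $E$ is the spectrum of the algebra, and Theorem~\ref{TH_main} applies to the latter.
\end{remark}

It will be convenient to write~\eqref{EQ_psi} as a single integral. For $\rho,\eta\in(0,\infty)$ put
$$\chi(\rho,\eta):=\frac{1-e^{-\rho\eta}-\rho\eta e^{-\rho}}{\theta(\rho)}.$$
Then
\begin{equation}\label{EQ_chi}
\chi(\rho,1)=1,\qquad \partial_\eta\chi(\rho,\eta)=\frac{\rho(e^{-\rho\eta}-e^{-\rho})}{\theta(\rho)},\qquad \partial^2_\eta\chi(\rho,\eta)=-\frac{\rho^2e^{-\rho\eta}}{\theta(\rho)}.
\end{equation}
The last function extends continuously to $[0,\infty]\times(0,\infty)$, and $\partial_\eta\chi(\rho,1)=0$. Hence $\partial_\eta\chi$ and $\chi$ extend continuously as well, with $\chi(0,\eta)=2\eta-\eta^2$ and $\chi(\infty,\eta)=1$, and $\chi$ is concave in~$\eta$. For $z=(\rho,p)\in Z$ let $\chi_z(f):=\chi(\rho,p(f))$. For each $I$ there is a constant $C_I$ such that, for all $z\in Z$ and all $I$-valued Borel functions $f,g$,
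\begin{equation}\label{EQ_bounds}
|\chi_z(f)|\le C_I,\qquad|\chi_z(f)-\chi_z(g)|\le C_I\,p(|f-g|),\qquad|\chi_z(f)-1|\le C_I\|f-1\|^2.
\end{equation}
In this notation,
\begin{equation}\label{EQ_Phi}
\Phi(r,y;f):=-\psi(r,y;f)=\int_Z\chi_z(f)\,m(r,y;\di z),
\end{equation}
where $m:=q\,\delta_{(\infty,\delta_y)}+c\,\delta_{(0,\delta_y)}+\theta(|\nu|)\pi(\di\nu)$. Condition BM1 says that $m$ has total mass~$\kappa$. Writing $\Phi(u)$ for the function $(r,y)\mapsto\Phi(r,y;u_r)$, we can restate~\eqref{EQ_main} as
\begin{equation}\label{EQ_main2}
u_s=P_{s,t}f+\K_{s,t}[\Phi(u)].
\end{equation}

\begin{remark}\label{RM_unique}
The restriction of $\psi(r,y;\cdot)$ to $C_+$ determines $(q,c,\pi)$. Indeed, the third derivative of $\eta\mapsto\psi(r,y;f+\eta)$ at $\eta=1$ equals $-\int e^{-\nu(f)}|\nu|^3e^{-|\nu|}\pi(\di\nu)$. Up to the sign, this is the Laplace functional of a finite measure, so it determines~$\pi$. Then $q$ and $c$ are found by taking $f$ constant.
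\end{remark}

\subsection{From branching mechanisms to evolution families}\label{SS_existence}
The functional $\Phi$ is not monotone, because of its compensating term. Condition BM2 allows us to absorb this term into the motion by suppressing some of its jumps.

\begin{lemma}\label{LM_linear}
Let $B(r,y;\di y')$ be a Borel kernel on $E$ such that $B1\le\mathrm{const}\cdot\kappa$ and $B(r,y;\cdot)\le N(r,y;\cdot)$ on $E\setminus\{y\}$. Fix~$t$. For $f\in C$ and Borel $\Psi$ with $|\Psi|\le\mathrm{const}\cdot\kappa$, the equation
\begin{equation}\label{EQ_linear}
w_s=P_{s,t}f+\K_{s,t}[\Psi-Bw]
\end{equation}
has a unique bounded Borel solution $w=:\G(f,\Psi)$. It is given by
\begin{equation}\label{EQ_FK}
w_s(x)=\EE_{s,x}\Big[W_{s,t}f(\xi_t)+\int_s^tW_{s,r}\Psi(r,\xi_r)\,\di K_r\Big],
\end{equation}
where the random variables $W_{s,r}\in[0,1]$ do not depend on $f$ and~$\Psi$.
\end{lemma}
\begin{proof}
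By Lemma~\ref{LM_sums}(d) and the contraction principle, \eqref{EQ_linear} has a bounded Borel solution, which is unique even among bounded universally measurable functions. So it suffices to check that~\eqref{EQ_FK} is a solution for a suitable~$W$.

Let $b(r,y):=B(r,y;\{y\})$. Let $\gamma(r,y,y')\in[0,1]$ be a jointly Borel density of $B$ with respect to $N$ on $E\setminus\{y\}$, extended by zero for $y'\in\{y,\partial\}$. Put $\gamma_r:=\gamma(r,\xi_{r-},\xi_r)$ and consider the random measure
$$A(\di r):=b(r,\xi_r)\,\di K_r+\sum_{r'}\gamma_{r'}\,\delta_{r'}(\di r).$$
By Theorem~\ref{TH_Levy}, $\EE_{s,x}\int_{(s,t]}w_r(\xi_r)A(\di r)=\K_{s,t}[Bw](x)$ for bounded~$w$. In particular, $A$ is almost surely finite. Define
$$W_{s,r}:=\exp\Big(-\int_s^rb(r',\xi_{r'})\,\di K_{r'}\Big)\prod_{s<r'\le r}(1-\gamma_{r'}).$$
This is the product integral of $-A$, and so $1-W_{s,r}=\int_{(s,r]}W_{r',r}\,A(\di r')$. Let $Y_s$ denote the random variable inside the expectation in~\eqref{EQ_FK}. Fubini's theorem gives
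$$f(\xi_t)+\int_s^t\Psi(r,\xi_r)\,\di K_r-Y_s=\int_{(s,t]}Y_r\,A(\di r).$$
By the strong Markov property, the optional projection of $Y_r$ is $w_r(\xi_r)$. Since $A$ is adapted, taking expectations yields~\eqref{EQ_linear}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH_main}(A)]
Any two solutions take values in a common interval, so uniqueness follows from \eqref{EQ_bounds} and Lemma~\ref{LM_sums}(d). Fix $t$, and let $f\in C_+$ take values in $I=[\alpha,\beta]$. In the first two steps we construct an $I$-valued solution such that $f\mapsto u_s(x)$ is a Bernstein functional. Condition BM3 is not used there.

\Step{Step 1} Suppose that all the measures $m(r,y;\cdot)$ are carried by $\{\rho\ge\varepsilon\}$ for some $\varepsilon>0$. Then $c=0$ and $\Phi=\Lambda-B$, where
$$\Lambda(r,y;g):=q+\int\big(1-e^{-\nu(g)}\big)\pi(\di\nu),\qquad B(r,y;g):=\int\nu(g)e^{-|\nu|}\pi(\di\nu).$$
By BM1, $q+\pi(M^\circ)\le\kappa/\theta(\varepsilon)$. Together with BM2, this shows that Lemma~\ref{LM_linear} applies to~$B$. It also shows that $\Lambda(r,y;\cdot)$ is Lipschitz on $I$-valued functions with constant $\kappa/(\alpha\theta(\varepsilon))$. Define
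$$u^0:=1,\qquad u^{j+1}:=\G\big(f,\Lambda(u^j)\big).$$
Since $\Lambda(1)-B1=\kappa$, we have $\G(1,\Lambda(1))=1$. The operator $\G$ is linear and positive by~\eqref{EQ_FK}. Hence \eqref{EQ_interval}, applied to~$\Lambda$, shows by induction that every $u^j$ is $I$-valued. Since $|\G(0,\Psi)_s|\le\K_{s,t}[|\Psi|]$, Lemma~\ref{LM_sums}(d) shows that $(u^j)$ converges uniformly. The limit $u$ satisfies $u=\G(f,\Lambda(u))$, which is~\eqref{EQ_main2}. By~\eqref{EQ_FK} and Theorem~\ref{TH_BF}, each $u^j_s(x)$ is a Bernstein functional of~$f$, and therefore so is $u_s(x)$.

\Step{Step 2} In the general case, let $m^n$ be obtained from $m(r,y;\cdot)$ by moving all the mass of $\{\rho<1/n\}$ to the point $(1/n,\delta_y)$. Conditions BM1 and BM2 are preserved. Let $\Phi^n$ be the corresponding functional, and $u^{(n)}$ the solution given by Step~1. For $I$-valued $g$,
$$|\Phi^n(g)-\Phi(g)|\le e_n:=2C_I\,m(\{0<\rho<1/n\})+\kappa\max_{\eta\in I}|\chi(1/n,\eta)-\chi(0,\eta)|.$$
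Here $e_n\to0$ pointwise and $e_n\le4C_I\kappa$, so $\K_{s,t}[e_n]\to0$ pointwise. By~\eqref{EQ_bounds},
$$\big|u^{(i)}_s-u^{(j)}_s\big|\le\K_{s,t}[e_i+e_j]+C_I\,\K_{s,t}\Big[\int p\big(|u^{(i)}_r-u^{(j)}_r|\big)\,m(\di z)\Big].$$
Let $w:=\lim_n\sup_{i,j\ge n}|u^{(i)}-u^{(j)}|$. Dominated convergence gives $w_s\le C_I\K_{s,t}[\int p(w_r)\,m(\di z)]$, whence $w=0$ by Lemma~\ref{LM_sums}(d). Thus $u^{(n)}$ converges pointwise to an $I$-valued function~$u$. It solves~\eqref{EQ_main2} by dominated convergence, and $u_s(x)$ is a Bernstein functional of $f$ by Theorem~\ref{TH_BF}(B).

\Step{Step 3} We prove that $U_{s,t}f(x)$ is continuous in $(s,t,x)$. For a continuous function $w$ on $\Delta\times E$, put $\widehat w:=\min\{\max\{w,\alpha\},\beta\}$ and
$$(\mathcal Tw)_{s,t}:=P_{s,t}f+\K_{s,t}\big[\Phi(\widehat w_{\cdot,t})\big].$$
With $t_k:=s+k(t-s)/n$, the last term is the uniform limit, as $n\to\infty$, of
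$$\sum_kP_{s,t_k}\K_{t_k,t_{k+1}}\big[\Phi(\cdot,\cdot\,;\widehat w_{t_k,t})\big].$$
These sums are continuous by BM3 and~\eqref{EQ_bounds}, so $\mathcal Tw$ is continuous. For each $t$, the solution is $I$-valued and hence is a fixed point of the formula defining~$\mathcal T$. By Lemma~\ref{LM_sums}(d), the continuous functions $\mathcal T^j1$ converge to $U_{s,t}f(x)$ uniformly on $\Delta\times E$.

Consequently $U_{s,t}\in\BF(E)$, and REF1 and REF3 hold. For $t\le t'$, it follows from~\eqref{EQ_K} that $[0,t]\ni s\mapsto U_{s,t'}f$ solves~\eqref{EQ_main2} with $f$ replaced by $U_{t,t'}f$. Uniqueness gives REF2. Finally, multiplication by an element of $C_+$ is a Bernstein map, so the family~\eqref{EQ_V} has the same properties.
\end{proof}

\subsection{From evolution families to branching mechanisms}\label{SS_structure}
The following estimate takes the place of moment assumptions.

\begin{proposition}[Rigidity at an interior fixed point]\label{PR_rigidity}
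Let $U\in\BF(E)$ and $U1=1$. Then $P:=DU(1)$ is a sub-Markov kernel. Put $R:=U-P$. For each $x\in E$ there is a measure $m_x$ on $Z$ of total mass $1-P1(x)$ such that
\begin{equation}\label{EQ_R}
Rf(x)=\int_Z\chi_z(f)\,m_x(\di z),\qquad f\in C_+.
\end{equation}
In particular, for $I$-valued $f,g\in C_+$,
\begin{equation}\label{EQ_rigidity}
|Rf|\le C_I(1-P1),\qquad|Rf-Rg|\le C_I\|f-g\|(1-P1).
\end{equation}
\end{proposition}
\begin{proof}
Write $Uf(x)$ in the form~\eqref{EQ_BF}. Then $Pf(x)=\ell(f)+\int\nu(f)e^{-|\nu|}L(\di\nu)$. Hence \eqref{EQ_R} holds with $m_x:=a\,\delta_{(\infty,\delta_x)}+\theta(|\nu|)L(\di\nu)$. Taking $f=1$ gives $m_x(Z)=1-P1(x)$. Now \eqref{EQ_rigidity} follows from~\eqref{EQ_bounds}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH_main}(B)]
Let $(V_{s,t})$ be a topological reverse evolution family in $\BF(E)$.

\Step{Step 1: the weight and the motion} Put $h_t:=V_{t,T}1$. This is a weight, and $V_{s,t}h_t=h_s$. The maps $U_{s,t}f:=h_s^{-1}V_{s,t}(h_tf)$ form a topological reverse evolution family with $U_{s,t}1=1$. By~\eqref{EQ_interval}, they send $I$-valued functions to $I$-valued functions. The kernels $P_{s,t}:=DU_{s,t}(1)$ form a motion, by Proposition~\ref{PR_rigidity}, Lemma~\ref{LM_log} and the chain rule. We use the notation of Section~\ref{SS_motions} for this motion, and put $R_{s,t}:=U_{s,t}-P_{s,t}$.

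\Step{Step 2: summation of the non-linear parts} For every partition of $[s,t]$, telescoping gives
\begin{equation}\label{EQ_telescope}
R_{s,t}f=\sum_kP_{s,t_k}R_{t_k,t_{k+1}}\big(U_{t_{k+1},t}f\big),\qquad d_{s,t}=\sum_kP_{s,t_k}d_{t_k,t_{k+1}}.
\end{equation}
Let $H\subset C_+$ be a compact set of $I$-valued functions. By Lemma~\ref{LM_log},
$$\omega(\varepsilon):=\sup\{\|U_{a,b}f-f\|:f\in H,\ b-a\le\varepsilon\}\to0\quad\text{as }\varepsilon\to0.$$
From \eqref{EQ_telescope} and~\eqref{EQ_rigidity} we obtain, for $f\in H$,
$$\Big|R_{s,t}f-\sum_kP_{s,t_k}R_{t_k,t_{k+1}}f\Big|\le C_I\,\omega(t-s)\,d_{s,t}.$$
Apply this inequality to each interval of a partition of mesh~$\varepsilon$. It shows that the sum $\sum_kP_{s,t_k}R_{t_k,t_{k+1}}f$ changes by at most $C_I\,\omega(\varepsilon)$ under any refinement. Hence the limit
$$\Gamma_{s,t}f:=\lim\sum_kP_{s,t_k}R_{t_k,t_{k+1}}f$$
exists, uniformly on $\Delta\times E$, and
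\begin{equation}\label{EQ_Gamma}
|R_{s,t}f-\Gamma_{s,t}f|\le C_I\,\omega(t-s)\,d_{s,t},\qquad f\in H.
\end{equation}
Using partitions into equal parts, we see that $\Gamma_{s,t}f(x)$ is continuous in $(s,t,x)$. Clearly $\Gamma_{s,u}f=\Gamma_{s,t}f+P_{s,t}\Gamma_{t,u}f$, and $\Gamma_{s,t}$ inherits the bounds~\eqref{EQ_rigidity}. By Lemma~\ref{LM_density}, for each $f\in C_+$ there is a bounded Borel function $G_f$ with $\Gamma_{s,t}f=\K_{s,t}[\kappa G_f]$.

\Step{Step 3: the integral equation} Fix a dense sequence $(f_j)$ in~$C_+$. The map
$$\mathrm{Prob}(Z)\ni\sigma\longmapsto\Big(\int\chi_z(f_j)\,\sigma(\di z)\Big)_{j\in\N}\in\R^\N$$
is continuous and affine, so its image $\mathcal A$ is compact and convex. By the Hahn\,--\,Banach and Lindel\"of theorems, $\mathcal A$ is the intersection of countably many half-spaces $\{\eta:\sum_{j\le n}a_j\eta_j\ge a_0\}$. For each of them, \eqref{EQ_R} gives $\sum_ja_jR_{s,t}f_j\ge a_0d_{s,t}$. Therefore $\sum_ja_j\Gamma_{s,t}f_j\ge a_0d_{s,t}$, and by Lemma~\ref{LM_sums}(c), $\kappa\big(\sum_ja_jG_{f_j}-a_0\big)\ge0$ a.e. It follows that $(G_{f_j}(r,y))_j\in\mathcal A$ for a.e.\ $(r,y)$ with $\kappa(r,y)>0$.

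A continuous surjection between compact metric spaces has a Borel right inverse. So there is a Borel kernel $m(r,y;\di z)$ of total mass $\kappa(r,y)$ such that
$$\Phi(r,y;f):=\int_Z\chi_z(f)\,m(r,y;\di z)$$
agrees a.e.\ with $\kappa G_f$ for $f=f_j$, $j\in\N$. Both sides of
\begin{equation}\label{EQ_GammaPhi}
\Gamma_{s,t}f=\K_{s,t}[\Phi(f)]
\end{equation}
are locally Lipschitz in~$f$, so this equality holds for all $f\in C_+$. Together with \eqref{EQ_Gamma} and Lemma~\ref{LM_sums}(a), it yields
\begin{equation}\label{EQ_weighted}
\sum_kP_{s,t_k}\big(\varphi\,R_{t_k,t_{k+1}}f\big)\to\K_{s,t}[\varphi\,\Phi(f)],\qquad\varphi\in C,\ f\in C_+.
\end{equation}
Now fix $t$ and~$f$, and put $u_r:=U_{r,t}f$. Apply \eqref{EQ_Gamma} with $H:=\{u_r:0\le r\le t\}$ to each term of~\eqref{EQ_telescope}. We get
$$u_s-P_{s,t}f=\lim\sum_kP_{s,t_k}\K_{t_k,t_{k+1}}\big[\Phi(\cdot,\cdot\,;u_{t_{k+1}})\big]=\K_{s,t}[\Phi(u)],$$
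where the last equality holds by \eqref{EQ_bounds} and the continuity of $r\mapsto u_r$. This is~\eqref{EQ_main2}.

\Step{Step 4: locality of the quadratic part, and domination} We show that both properties follow from the monotonicity of $U_{s,t}$ at large constants. Let $g\in C$, $g\ge0$, and $n\in\N$. The inequality $U_{a,b}(n+g)\ge U_{a,b}(n)$ can be written as
$$P_{a,b}\,g\ge R_{a,b}(n)-R_{a,b}(n+g).$$
Take $(a,b)=(t_k,t_{k+1})$, multiply by a continuous $\varphi\ge0$ whose support is disjoint from $\supp g$, apply $P_{s,t_k}$, and sum over~$k$. By Lemma~\ref{LM_sums}(b) and~\eqref{EQ_weighted},
$$\K_{s,t}[\varphi\,Ng]\ge\K_{s,t}\big[\varphi\,\big(\Phi(n)-\Phi(n+g)\big)\big].$$
By Lemma~\ref{LM_sums}(c) and the concavity of~$\chi$, for a.e.\ $(r,y)$ with $y\notin\supp g$ we have
$$N(r,y;g)\ge\int_Z\big(\chi(\rho,n)-\chi(\rho,n+p(g))\big)\,m(r,y;\di z)\ge\int_Z-\partial_\eta\chi(\rho,n)\,p(g)\,m(r,y;\di z).$$
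By~\eqref{EQ_chi}, as $n\to\infty$ the non-negative functions $-\partial_\eta\chi(\rho,n)$ increase to
$$k(\rho):=\rho e^{-\rho}/\theta(\rho)\quad(0<\rho<\infty),\qquad k(0):=\infty,\qquad k(\infty):=0.$$
Consequently, with the convention $\infty\cdot0=0$,
\begin{equation}\label{EQ_domination}
\int_Zk(\rho)\,p(g)\,m(r,y;\di z)\le N(r,y;g)\quad\text{for a.e.\ $(r,y)$ with $y\notin\supp g$.}
\end{equation}
Let $\mathcal D$ consist of the positive parts of the functions in a countable dense subset of~$C$. Outside one negligible set, \eqref{EQ_domination} holds for all $g\in\mathcal D$. Every continuous $g\ge0$ is a uniform limit of elements of $\mathcal D$ that do not exceed~$g$. By Fatou's lemma, outside the same set \eqref{EQ_domination} holds for all continuous $g\ge0$ vanishing near~$y$.

For such $g$, the right-hand side of~\eqref{EQ_domination} is finite. Since $k(0)=\infty$, it follows that $p=\delta_y$ for $m(r,y;\cdot)$-almost every point $(0,p)$. Put
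$$q:=m(\{\rho=\infty\}),\qquad c:=m(\{\rho=0\}),\qquad\pi:=\theta(\rho)^{-1}\,m|_{\{0<\rho<\infty\}}.$$
Then $\psi:=-\Phi$ has the form~\eqref{EQ_psi}, BM1 holds, and \eqref{EQ_domination} gives BM2. On the negligible set we redefine $(q,c,\pi):=(\kappa,0,0)$. Condition BM3 follows from~\eqref{EQ_GammaPhi}. Thus $(V_{s,t})$ is generated by $(h,P,\psi)$.

\Step{Step 5: uniqueness} Suppose that a triple $(h,P,\psi)$ generates $(V_{s,t})$, and let $U_{s,t}$ be as in part~(A). By BM1, $U_{s,t}1=1$. Hence $h_t=V_{t,T}1$, and $U_{s,t}$ is the family of Step~1. For $g\in C$ and small $\varepsilon>0$, we have $\|U_{s,t}(1+\varepsilon g)-1\|\le\varepsilon\|g\|$ by~\eqref{EQ_interval}. So \eqref{EQ_main2} and the last bound in~\eqref{EQ_bounds} give
$$U_{s,t}(1+\varepsilon g)=1+\varepsilon P_{s,t}g+O(\varepsilon^2).$$
Thus $P_{s,t}=DU_{s,t}(1)$. Next, \eqref{EQ_main2} and~\eqref{EQ_bounds} give $|R_{s,t}f-\K_{s,t}[\Phi(f)]|\le C_I\,\omega(t-s)\,d_{s,t}$. Summing over partitions, we get $\K_{s,t}[\Phi(f)]=\Gamma_{s,t}f$. By Lemma~\ref{LM_sums}(c), this determines every $\Phi(f_j)$ a.e. By Remark~\ref{RM_unique}, it determines $(q,c,\pi)$ a.e.
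\end{proof}

\subsection{One-parameter semigroups}\label{SS_semigroups}
\subsubsection{Statement of the result}
For a one-parameter semigroup, the data in Theorem~\ref{TH_main} depend in general on time and on the horizon~$T$, because the semigroup need not have a fixed point in~$C_+$. We show that a canonical linear perturbation creates one. A \textsl{homogeneous triple} $(h,P,\psi)$ consists of a function $h\in C_+$, a strongly continuous sub-Markov semigroup $(P_t)$ on~$C$, and a branching mechanism for it which does not depend on~$r$.

\begin{theorem}\label{TH_homog}
Let $E$ be a compact metric space. For every homogeneous triple and every $f\in C_+$, the equation
\begin{equation}\label{EQ_homog}
u_t(x)+\EE_x\int_0^t\psi(\xi_r;u_{t-r})\,\di K_r=\EE_xf(\xi_t)+\EE_x\int_0^t(u_{t-r}\log h)(\xi_r)\,\di r
\end{equation}
has a unique Borel solution that is bounded and bounded away from zero on bounded time intervals. The formula $V_t(hf):=hu_t$ defines a bijection between homogeneous triples and one-parameter semigroups in $\BF(E)$. The function $h$ corresponding to $(V_t)$ is the only element of $C_+$ such that
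\begin{equation}\label{EQ_h}
\lim_{\varepsilon\to0^+}\frac{V_\varepsilon h-h}{\varepsilon}=h\log h\quad\text{in }C.
\end{equation}
\end{theorem}

\subsubsection{Auxiliary statements and proofs}
We need to add a lower order term to a semigroup whose generator is not known. The construction below combines Alekseev's variation of constants formula~\cite{Alekseev} with a product formula of the kind studied in~\cite{Marsden}.

Let $(V_t)$ be a one-parameter semigroup in $\BF(E)$ and $S_t\varphi:=\log V_t(e^\varphi)$. Let $F\colon C\to C$ be either a constant map $F\varphi=b$ or the map $F\varphi=-\varphi$. Denote by $\Theta_\varepsilon$ its flow, so that $\Theta_\varepsilon\varphi=\varphi+\varepsilon b$ or $\Theta_\varepsilon\varphi=e^{-\varepsilon}\varphi$, respectively.

\begin{proposition}\label{PR_perturb}
There is a semigroup $(S^F_t)$ of self-maps of~$C$, jointly continuous in $(t,\varphi)$, with the following properties.
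\begin{itemize}
\item[(i)] $S^F_\varepsilon\varphi=S_\varepsilon\varphi+\varepsilon F\varphi+o(\varepsilon)$, uniformly on compact subsets of~$C$.
\item[(ii)] $S^F_t\varphi=\lim_n(\Theta_{t/n}\circ S_{t/n})^{\circ n}\varphi$.
\item[(iii)] If a continuous curve $\gamma$ in $C$ satisfies $\gamma(t+\varepsilon)=S_\varepsilon\gamma(t)+\varepsilon F\gamma(t)+o(\varepsilon)$, locally uniformly in $t\ge0$, then $\gamma(t)=S^F_t\gamma(0)$.
\end{itemize}
\end{proposition}
\begin{proof}
Consider the Volterra equation
\begin{equation}\label{EQ_Volterra}
\gamma(t)=S_t\varphi+\int_0^tDS_{t-r}(\gamma(r))\,F\gamma(r)\,\di r.
\end{equation}
By Lemma~\ref{LM_log}, the map $(t,\varphi)\mapsto DS_t(\varphi)F\varphi$ is continuous, is Lipschitz in $\varphi$ on bounded sets uniformly in~$t$, and has norm at most $\|F\varphi\|$. By Picard iteration and Gronwall's inequality, \eqref{EQ_Volterra} has a unique continuous solution on $[0,\infty)$, which depends continuously on~$\varphi$. Put $S^F_t\varphi:=\gamma(t)$. Property~(i) follows from~\eqref{EQ_Volterra} and joint continuity.

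To prove the semigroup property, fix $T$, and for $0\le\tau\le t\le T$ put
$$Y(\tau,t):=S_t\varphi+\int_0^\tau DS_{t-r}(\gamma(r))\,F\gamma(r)\,\di r,\qquad D(\tau):=\sup_{\tau\le t\le t+a\le T}\|S_aY(\tau,t)-Y(\tau,t+a)\|.$$
Since $Y(r,r)=\gamma(r)$, we have $\|Y(r,t)-S_{t-r}\gamma(r)\|\le D(r)$. By the chain rule,
$$\frac{\partial}{\partial r}\big(S_aY(r,t)-Y(r,t+a)\big)=\big[DS_a(Y(r,t))-DS_a(S_{t-r}\gamma(r))\big]\,DS_{t-r}(\gamma(r))\,F\gamma(r).$$
The norm of the right-hand side is at most $4D(r)\|F\gamma(r)\|$, and $D(0)=0$. Hence $D\equiv0$ by Gronwall's inequality. Thus $Y(\tau,t)=S_{t-\tau}\gamma(\tau)$, which means that $\gamma(\tau+\cdot)$ solves~\eqref{EQ_Volterra} with initial value $\gamma(\tau)$. By uniqueness, $(S^F_t)$ is a semigroup.

Finally, let $\gamma$ be as in~(iii). Then $\gamma(r+\varepsilon)=\Theta_\varepsilon S_\varepsilon\gamma(r)+o(\varepsilon)$ uniformly for $r\le t$. The maps $\Theta_\varepsilon\circ S_\varepsilon$ are non-expansive, so summing the errors with $\varepsilon=t/n$ gives $\gamma(t)=\lim_n(\Theta_{t/n}\circ S_{t/n})^{\circ n}\gamma(0)$. By~(i), this applies to every orbit of $(S_t^F)$, which proves both (ii) and~(iii).
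\end{proof}

For $F\equiv b\in C$, put $V^b_tf:=\exp S_t^F(\log f)$. By~(ii) and Theorem~\ref{TH_BF}, $(V^b_t)$ is a one-parameter semigroup in $\BF(E)$, and the operation $V\mapsto V^b$ commutes with conjugation by multiplication operators. By (i) and~(iii),
\begin{equation}\label{EQ_Vb}
V^b_\varepsilon f=V_\varepsilon f+\varepsilon bf+o(\varepsilon)\ \text{ uniformly on compact subsets of $C_+$},\qquad(V^b)^{-b}=V.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{TH_homog}]
We begin with three observations.

First, each semigroup $(V_t)$ has exactly one $h\in C_+$ satisfying~\eqref{EQ_h}. Indeed, take $F\varphi=-\varphi$. By Proposition~\ref{PR_perturb}(ii), $S_t^F$ is Lipschitz with constant $e^{-t}$. These commuting contractions have a unique common fixed point. By (i) and~(iii), $\varphi$ is a common fixed point if and only if $S_\varepsilon\varphi=\varphi+\varepsilon\varphi+o(\varepsilon)$, and this is~\eqref{EQ_h} for $h=e^\varphi$.

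Second, equation~\eqref{EQ_main} gives a bijection between homogeneous pairs $(P,\psi)$ and one-parameter semigroups $(U_t)$ with $U_t1=1$. If the data are homogeneous, then by uniqueness of solutions $U_{s,t}$ depends only on $t-s$. Conversely, apply the proof of Theorem~\ref{TH_main}(B) to $U_{s,t}:=U_{t-s}$. The weight is $1$, and $P_{s,t}$ and $\Gamma_{s,t}$ depend only on $t-s$. By Theorem~\ref{TH_Levy} and Lemma~\ref{LM_density}, $N$ and the functions $G_f$ can be chosen independent of $r$ and~$T$. The remaining choices in Steps~3 and~4 are made pointwise from these functions, so $\psi$ is independent of $r$ and $T$ as well.

Third, let $(U_t)$ correspond to $(P,\psi)$, let $b\in C$, and put $u_t:=U^b_tf$. With $\varepsilon=t/n$, telescoping and~\eqref{EQ_Vb} give
$$u_t-P_tf=\sum_{k=0}^{n-1}P_{k\varepsilon}\Big((U_\varepsilon-P_\varepsilon)u_{t-(k+1)\varepsilon}+\varepsilon b\,u_{t-(k+1)\varepsilon}+o(\varepsilon)\Big),$$
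where the error is uniform in~$k$. By \eqref{EQ_Gamma} and~\eqref{EQ_GammaPhi}, letting $n\to\infty$ yields~\eqref{EQ_homog} with $b$ in place of $\log h$. The solution of this equation is unique by \eqref{EQ_bounds} and Lemma~\ref{LM_sums}(d), since the additional term has Lipschitz constant at most $\|b\|/\lambda$ in the norm $\|\cdot\|_\lambda$.

Now let $(h,P,\psi)$ be a homogeneous triple, let $(U_t)$ correspond to $(P,\psi)$, and put $b:=\log h$. By the third observation, \eqref{EQ_homog} is uniquely solvable, and $V_tf=h\,U^b_t(f/h)$ is a one-parameter semigroup in $\BF(E)$. Since $U_t1=1$, relation~\eqref{EQ_Vb} shows that $h$ satisfies~\eqref{EQ_h}. So $(V_t)$ determines~$h$. It then determines $U_tf=h^{-1}V^{-b}_t(hf)$, and hence $(P,\psi)$. The correspondence is therefore injective.

Finally, let $(V_t)$ be any one-parameter semigroup. Take $h$ from the first observation and put $b:=\log h$. By \eqref{EQ_h} and Proposition~\ref{PR_perturb}(iii), applied to a constant curve, $V^{-b}_th=h$. Hence $U_tf:=h^{-1}V^{-b}_t(hf)$ satisfies $U_t1=1$ and corresponds to a homogeneous pair $(P,\psi)$. By~\eqref{EQ_Vb}, $V_tf=h\,U^b_t(f/h)$. Thus $(V_t)$ is generated by the triple $(h,P,\psi)$.
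\end{proof}

\end{document}
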